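\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[textwidth=14.5cm,hcentering]{geometry}
\setlist[enumerate,1]{label=(\roman*)}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\Gq}{\mathrm{Gal}(\Qb/\QQ)}
\newcommand{\M}{\mathcal M}
\newcommand{\Mg}{\M_{g,[m]}}
\newcommand{\hG}{\widehat\Gamma_{g,[m]}}
\newcommand{\hp}{\widehat\pi}
\newcommand{\Get}{G_{\mathrm{et}}}
\newcommand{\bc}{\mathbf c}
\newcommand{\hMap}{\widehat{\mathrm{Map}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Conf}{Conf}
\numberwithin{equation}{section}

\theoremstyle{plain}
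\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theoU}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[theo]{Example}

\title[Cyclotomy and its limits for stack inertia]{Cyclotomy and its limits for the stack inertia of moduli spaces of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collas and Maugeais showed that $\Gq$ acts on the cyclic stack inertia groups of the moduli spaces of curves by the cyclotomic character, up to conjugacy. We determine all the stack inertia groups with this property: they are the abelian ones for which a certain homology class is killed by $2$. When this class vanishes, as it does for cyclic groups, a suitable rational tangential base point removes the conjugating factor.

We also prove, in every genus, that a solvable action with quotient of genus $0$ is determined topologically by its conjugacy class in the profinite mapping class group. It follows that the conjugacy classes of stack inertia $\ell$-groups cut out the same extension of $\QQ$ as the pro-$\ell$ fundamental group of $\PP^1\setminus\{0,1,\infty\}$.
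\end{abstract}

\maketitle

\noindent{\footnotesize\emph{Mathematics Subject Classification (2020).} 11R32, 14H10, 14H30, 14G32, 57K20.}

\noindent{\footnotesize\emph{Keywords.} Stack inertia, special loci, tangential base points, profinite mapping class groups, Smith theory.}

\section{Introduction}

Let $\Mg$, with $2g-2+m>0$, be the moduli stack over $\QQ$ of smooth proper curves of genus $g$ with an unordered set of $m$ marked points. Fix $\Qb\subset\CC$. The geometric fundamental group of $\Mg$ is the profinite completion $\hG$ of the mapping class group. As in \cite{Na}, a \emph{$\QQ$-tangential base point} is a morphism $\vec s\colon\Spec\QQ((t))\to\Mg$. The Galois action on the coefficients of Puiseux series then gives a representation
\[
\rho_{\vec s}\colon\Gq\longrightarrow\Aut(\hG),
\]
whose class modulo inner automorphisms is independent of $\vec s$.

For a finite group $G$, a \emph{$G$-curve} is a point $(C,P)$ of $\Mg(\Qb)$ with a faithful action of $G$ on $C$ that preserves the marked set $P$. An \'etale path from $C$ to $\vec s$ turns this action into an embedding $\iota_C\colon G\to\hG$, see \cite{No}. We call its image a \emph{stack inertia group}, and often identify it with $G$. The main theorem of Collas and Maugeais \cite{CM}, which builds on \cite{CM15}, states that for cyclic $G$ the Galois action is given by \emph{$\chi$-conjugacy}: for each $\sigma\in\Gq$ there is $\delta_\sigma\in\hG$ with
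\begin{equation}\label{eq:chi}
\rho_{\vec s}(\sigma).\gamma=\delta_\sigma\,\gamma^{\chi(\sigma)}\,\delta_\sigma^{-1}\qquad\text{for all }\gamma\in G,
\end{equation}
where $\chi$ is the cyclotomic character. Their article ends with two problems, namely to treat non-cyclic groups and to describe $\delta_\sigma$. We address both.

\medskip

Two classical invariants of a $G$-curve are needed, see \S\ref{sub:inv}. The \emph{branch data} $\bc$ lists the local monodromies of $C\to C/G$. Let $\Get$ be the quotient of $G$ by the subgroup generated by all point stabilisers. The \emph{\'etale class} $\omega\in H_2(\Get,\ZZ)$ is the image of the fundamental class of $C/G$. It vanishes when $\Get$ is cyclic.

\begin{theoU}[A]
Let $G$ be any stack inertia group of $\Mg$.
\begin{enumerate}
\item The group $\Gq$ acts on $G$ by $\chi$-conjugacy if and only if $G$ is abelian and $2\omega=0$.
\item If $G$ is abelian and $\omega=0$, in particular if $G$ is cyclic, there are a $\QQ$-tangential base point $\vec s$ and an \'etale path from $C$ to $\vec s$ for which
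\[
\rho_{\vec s}(\sigma).\gamma=\gamma^{\chi(\sigma)}\qquad\text{for all }\sigma\in\Gq\text{ and }\gamma\in G.
\]
\end{enumerate}
\end{theoU}

The next result describes the action on the remaining abelian groups. Say that $\sigma$ \emph{acts on $G$ through} $\theta\in\Aut(G)$ if some $\delta\in\hG$ satisfies $\rho_{\vec s}(\sigma).\gamma=\delta\,\theta(\gamma)\,\delta^{-1}$ for all $\gamma\in G$. This condition depends neither on $\vec s$ nor on the path.

\begin{theoU}[B]
If $\sigma$ acts on a stack inertia group $G$ through $\theta$, then
\[
\theta(\bc)=\bc^{\chi(\sigma)}\qquad\text{and}\qquad\theta_*\omega=\chi(\sigma)\,\omega .
\]
For abelian $G$, these two conditions are also sufficient.
\end{theoU}

For non-abelian groups the cyclotomic character no longer governs the action. It is known that $\Gq$ acts faithfully on the regular covers of $\PP^1$ with three branch points, see \cite{GJ} and also \cite{BCG}. This does not by itself say anything about stack inertia, because two topologically distinct actions could become conjugate in $\hG$. Indeed, Galois conjugate actions are always conjugate in the outer automorphism group of the profinite surface group. We prove that they remain distinct in $\hG$ in the following case.

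\begin{theoU}[C]
Let $G$ be solvable, and let $C_1,C_2$ be $G$-curves of any type $(g,m)$ with $C_1/G$ of genus $0$. If $\iota_{C_1}$ and $\iota_{C_2}$ are conjugate in $\hG$, then $C_1$ and $C_2$ have the same topological type.
\end{theoU}

Let $\mathcal C\neq\{1\}$ be a class of finite solvable groups closed under subgroups, quotients and extensions, such as the $\ell$-groups or all solvable groups. Let $F$ be the maximal pro-$\mathcal C$ quotient of $\pi_1(\PP^1_{\Qb}\setminus\{0,1,\infty\})$.

\begin{theoU}[D]
For $\sigma\in\Gq$ the following are equivalent.
\begin{enumerate}
\item For all $(g,m)$, $\sigma$ acts through the identity on each stack inertia group in $\mathcal C$.
\item For all $(g,m)$, $\sigma$ preserves the conjugacy class of each stack inertia group in $\mathcal C$.
\item The image of $\sigma$ in $\Out(F)$ is trivial.
\end{enumerate}
\end{theoU}

Thus the conjugacy classes of stack inertia $\ell$-groups cut out the field studied by Anderson and Ihara \cite{AI}, an infinite non-abelian pro-$\ell$ extension of $\QQ(\mu_{\ell^\infty})$. For an odd regular prime $\ell$, this field is the maximal pro-$\ell$ extension of $\QQ(\mu_\ell)$ unramified outside $\ell$, by the results of Sharifi \cite{Sh} and Brown \cite{Br}.

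\medskip

The closest earlier result to Theorem (C) is due to Boggi \cite{Bo}, who shows that for $g\leq2$ finite solvable subgroups are distinguished up to conjugacy in $\hG$. His proof uses that these mapping class groups are good in the sense of Serre, which is not known for $g\geq3$. We use goodness only for surface braid groups. The control of torsion through goodness comes from \cite{MZ,BZ}, and its application to the braid group of the ramification points appears in \cite{Bo}. The implication (iii)$\Rightarrow$(i) of Theorem (D) follows the degeneration method of Ihara and Nakamura \cite{IN}. Collas and Philip \cite{CP} obtain the Anderson--Ihara field from a different object, the monodromy representation of the $\ZZ/\ell\ZZ$-special loci.

Section \ref{sec:geo} constructs the base points of Theorem (A). Section \ref{sec:conj} studies conjugacy in $\hG$ and proves Theorem (C). The other theorems are proved in Section \ref{sec:gal}, and \S\ref{sub:open} states what is left open. The proofs do not use the theorem of \cite{CM}.

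\section{Geometry of Special Loci}\label{sec:geo}

We define the invariants $\bc$ and $\omega$ and compute their Galois conjugates. We then build, for abelian $G$ with $\omega=0$, a curve over $\QQ((t))$ on which $G$ acts as a diagonalisable group scheme.

\subsection{Topological Types and their Invariants}\label{sub:inv}

\subsubsection{}
Two $G$-curves have the same \emph{topological type} if there is a $G$-equivariant orientation-preserving homeomorphism between them that matches the marked sets. By Teichm\"uller theory, the topological types correspond to the geometric connected components of the Hurwitz stack $\Mg[G]$ of $G$-curves, see \cite{BR,CLP}. This defines the type of a $G$-curve over any algebraically closed extension of $\Qb$. The conjugacy class of $\iota_C$ depends only on the type. We write $\sim$ for conjugacy of embeddings in $\hG$.

Let $C^\sigma$ be the conjugate of $C$ by $\sigma\in\Gq$, with the conjugate $G$-action. The embedding $\iota_C$ is induced by the morphism $BG\otimes\Qb\to\Mg\otimes\Qb$ that $C$ defines. The $\sigma$-conjugate of this morphism is the one defined by $C^\sigma$, and $\Gq$ acts trivially on the constant group $G$. Hence
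\begin{equation}\label{eq:equiv}
\rho_{\vec s}(\sigma)\circ\iota_C\sim\iota_{C^\sigma}.
\end{equation}

\subsubsection{}
Put $\zeta_e=\exp(2\pi i/e)$. If the stabiliser of $x\in C$ has order $e$, let $c_x$ be its generator that acts on the tangent line by $\zeta_e$. Call $x$ \emph{special} if it is marked or $c_x\neq1$. The branch data $\bc(C)$ is the unordered list of the conjugacy classes of the $c_x$, with one entry for each orbit of special points, each entry being labelled as marked or unmarked. For $\lambda\in\widehat\ZZ^\times$, the list $\bc^\lambda$ is obtained by raising each class to the power $\lambda$.

Let $Y=C/G$. The $c_x$ generate a normal subgroup of $G$, and the quotient $\Get$ is the group of the largest \'etale subcover of $C\to Y$. The class $\omega(C)\in H_2(\Get,\ZZ)$ is the image of $[Y]$ under the classifying map of this subcover.

The next lemma combines the branch cycle argument with the Galois equivariance of the Weil pairing.

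\begin{lem}\label{lem:galinv}
We have $\bc(C^\sigma)=\bc(C)^{1/\chi(\sigma)}$ and $\omega(C^\sigma)=\chi(\sigma)^{-1}\omega(C)$.
\end{lem}

\begin{proof}
The element $c_x$ acts on the tangent line at $x^\sigma$ by $\sigma(\zeta_e)=\zeta_e^{\chi(\sigma)}$. This gives the first formula, and shows that $C$ and $C^\sigma$ have the same group $\Get$.

Let $u\in H^2(\Get,\ZZ/n)$ have pull-back $u_Y$ on $Y$. Up to a universal sign, $\langle u,\omega(C)\rangle$ is the trace of $u_Y\otimes\zeta_n\in H^2(Y,\mu_n)$. Conjugation by $\sigma$ preserves traces and sends this class to $u_{Y^\sigma}\otimes\zeta_n^{\chi(\sigma)}$. So $\langle u,\omega(C)\rangle=\chi(\sigma)\langle u,\omega(C^\sigma)\rangle$. These pairings separate the elements of $H_2(\Get,\ZZ)$.
\end{proof}

\begin{theo}[Edmonds \cite{Ed}]\label{theo:Ed}
For abelian $G$, two $G$-curves of type $(g,m)$ with the same $\bc$ and the same $\omega$ have the same topological type.
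\end{theo}

Edmonds treats unmarked surfaces, and the marked case follows at once. Free marked orbits can be moved into position by an isotopy of $Y$. Branch points with equal local monodromy can be permuted by half twists, which do not change the monodromy homomorphism to the abelian group $G$.

\subsection{Abelian $G$-Curves over $\QQ((t))$}

Here $G$ is abelian of exponent $n$, written additively. Let $\mathcal G$ be the \'etale $\QQ$-group scheme with $\mathcal G(\Qb)=G$ on which $\Gq$ acts through $\chi$. Each $a\in G$ defines a $\QQ$-homomorphism $a\colon\mu_n\to\mathcal G$, $\zeta_n\mapsto a$.

\begin{prop}\label{prop:model}
Let $C$ be a $G$-curve with $\omega(C)=0$. There is a smooth marked curve over $K=\QQ((t))$ with an action of $\mathcal G_K$ whose geometric fibre has the topological type of $C$.
\end{prop}

\begin{proof}
Let $h$ be the genus of $Y=C/G$ and let $c_1,\dots,c_r$ be the entries of $\bc$, so that $\sum c_j=0$. For each prime $p$, the subspace $\Hom(\Get,\FF_p)$ of $H^1(Y,\FF_p)$ is isotropic for the cup product, because $\omega=0$. Its dimension is therefore at most $h$. So we can choose $a_1,\dots,a_h\in G$ whose images generate $\Get$.

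We first build a cover of a nodal curve over $K$. On $\PP^1_K$, push the $\mu_n$-torsor $y^n=1-x/j$ forward along $c_j$, and take the sum over $j=1,\dots,r$. The resulting $\mathcal G$-cover has local monodromy $c_j$ at $x=j$. It is \'etale elsewhere, including at infinity since $\sum c_j=0$. Its fibres at $x=t,2t,\dots,ht$ are trivial torsors, because the elements of $1+t\QQ[[t]]$ are $n$-th powers.

The isogeny of Tate curves $\mathbb G_m/t^{\ZZ}\to\mathbb G_m/t^{n\ZZ}$, $z\mapsto z^n$, is a $\mu_n$-torsor with trivial fibre at the origin. For $i=1,\dots,h$, take a copy of $\mathbb G_m/t^{n\ZZ}$ with the push-forward of this torsor along $a_i$, and attach it by its origin to the point $x=it$ of $\PP^1_K$. Gluing the trivial fibres, we obtain a $\mathcal G$-cover of a nodal curve $Y_0/K$ of arithmetic genus $h$. It is \'etale over the nodes. It is geometrically connected, since the $a_i$ and $c_j$ generate $G$.

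Choose a projective deformation $\mathcal Y$ of $Y_0$ over $K[[u]]$ with smooth generic fibre, and extend the points $x=j$ to sections. By the deformation invariance of tame covers \cite{GM} and Grothendieck's existence theorem, our cover extends to a $\mathcal G$-cover of $\mathcal Y$, tame along these sections and \'etale elsewhere. Its generic fibre $C'$ is smooth, and it is geometrically connected because the special fibre is geometrically connected and reduced. We mark the points above the sections that correspond to marked entries of $\bc$. Then $\bc(C')=\bc$, and $C'$ has type $(g,m)$ by the Riemann--Hurwitz formula.

On each geometric component of $Y_0$, the \'etale $\Get$-subcover has cyclic monodromy. Since $H^2(-,\QQ/\ZZ)$ vanishes on finite cyclic groups, every class in $H^2(\Get,\QQ/\ZZ)$ pulls back to zero on $Y_0\otimes\overline K$. By proper base change it also pulls back to zero on the geometric generic fibre. Hence $\omega(C')=0$, and $C'$ has the topological type of $C$ by Theorem \ref{theo:Ed}.

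Finally, $C'$ with its marking and its $\mathcal G$-action spreads out over a finitely generated $K$-subalgebra $A$ of $K((u))$. The $K$-scheme $\Spec A$ is geometrically integral, so the topological type is constant on it. The complete valued field $K$ is existentially closed in $K((u))$, see \cite[Proposition 1.1]{Po}. So $\Spec A$ has a $K$-point, and the fibre at this point is the required curve.
\end{proof}

\section{Profinite Conjugacy of Stack Inertia}\label{sec:conj}

This section finds what a conjugacy in $\hG$ must preserve. We use Smith theory on configuration spaces to transport such a conjugacy to surfaces with more punctures and with boundary. This gives the invariance of $\bc$ and $\omega$, and then Theorem (C).

Recall that a group $\pi$ is \emph{good} if $H^*(\hp,M)\to H^*(\pi,M)$ is bijective for all finite modules $M$. In that case the limit of the groups $H^j(\pi',\FF_p)$ over the finite index subgroups $\pi'$ vanishes for $j>0$, see \cite[I.2.6]{Se}.

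\subsection{Fixed Points in Towers of Covers}

\subsubsection{}
Let $G$ act on a smooth connected complex variety $X$ with fundamental group $\pi$. The fundamental group $E$ of the stack $[X/G]$ is an extension of $G$ by $\pi$. A point $x\in X^G$ defines a section $s_x\colon G\to E$, up to conjugacy by $\pi$.

Let $U$ run over the open normal subgroups of $\widehat E$ contained in $\hp$, and let $X_U\to X$ be the corresponding finite covers. The group $\widehat E/U$ acts on $X_U$. So any homomorphic section $s\colon G\to\widehat E$ lifts the action of $G$ to the whole tower.

\begin{defi}
The section $s$ is \emph{localised} if $\varprojlim_U\pi_0(X_U^G)$ has exactly one element $(Z_U)_U$. It is then said to be localised \emph{at} the component $Z$ of $X^G$ that lies below the $Z_U$.
\end{defi}

\begin{lem}\label{lem:loc}
Let $s$ be localised at $Z$, and let $x\in Z$. Then $s$ is $\hp$-conjugate to $s_x$, and the centraliser of $s_x(G)$ in $\hp$ is the closure of the image of $\pi_1(Z,x)$.
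\end{lem}

\begin{proof}
The set $X_U^G$ is open and closed in the preimage of $X^G$, so $Z_U\to Z$ is a connected finite cover. Consider the $\hp$-torsor $\varprojlim(X_U)_x$ formed by the fibres above $x$. By the uniqueness of $(Z_U)$, its set of $s(G)$-fixed points is $\varprojlim(Z_U)_x$. This set is not empty, which proves the first claim. We may then take $s=s_x$. The fixed points form one orbit of the centraliser of $s_x(G)$. Since each $Z_U$ is connected, they also form one orbit of the closure of $\pi_1(Z,x)$.
\end{proof}

The following lemma is a geometric form of the cohomological argument of \cite{MZ,BZ}.

\begin{lem}\label{lem:smith}
Let $N$ be a normal subgroup of $G$ of prime index $p$, and suppose that $s|_N$ is localised at a component $Z$ of $X^N$. Suppose that $Z$ is aspherical, that $\pi_1(Z)$ is good, and that $\hp_1(Z)\to\hp$ is injective. Then $s$ is localised.
\end{lem}

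\begin{proof}
The system $(Z_U)$ attached to $s|_N$ is unique, so it is stable under $G$. Thus $H=G/N$ acts on it, and
\[
\varprojlim\pi_0(X_U^G)=\varprojlim\pi_0(Z_U^H).
\]
By the injectivity assumption, the $Z_U$ are cofinal among the connected finite covers of $Z$. Take cohomology with coefficients in $\FF_p$. Asphericity and goodness give $\varinjlim H^j(Z_U)=0$ for $j>0$. In equivariant cohomology we therefore have $\varinjlim H^i_H(Z_U)=H^i(H)\simeq\FF_p$ for all $i\geq 0$.

For $i>2\dim Z$, the localisation theorem \cite[VII.10]{KB} gives natural isomorphisms
\[
H^i_H(Z_U)\simeq H^i_H(Z_U^H)\simeq\bigoplus_jH^j(Z_U^H).
\]
So $\bigoplus_j\varinjlim H^j(Z_U^H)$ has dimension one. It follows that no $Z_U^H$ is empty, and that $\varinjlim H^0(Z_U^H)=\FF_p$. The latter is the space of locally constant functions on the profinite set $\varprojlim\pi_0(Z_U^H)$, which is thus a point.
\end{proof}

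\subsubsection{}\label{sub:conf}
Let $(C,P)$ be a $G$-curve and put $T=C\setminus P$. For a subgroup $N$ of $G$, let $\Ram(N)$ be the finite set of points of $T$ with non-trivial stabiliser in $N$. Let $\Conf_n(T)$ be the space of $n$ distinct ordered points of $T$. It is an iterated fibration with hyperbolic curves as fibres. Hence it is aspherical, its fundamental group is good, and the homotopy sequences of these fibrations stay exact after profinite completion, see \cite[I.2.6]{Se}.

We now take $X=\Conf_n(T)/\mathfrak S_n$, so that $\pi$ is the braid group $B_n(T)$. Through the natural map $\widehat E\to\mathfrak S_n$, a section $s$ defines a $G$-set $O_s$ with $n$ elements. For $s=s_x$, this $G$-set is the configuration $x$.

\begin{prop}\label{prop:conf}
Let $G$ be solvable and let $s\colon G\to\widehat E$ be a section. Suppose that, for each subgroup $N$ of $G$, exactly $|\Ram(N)|$ elements of $O_s$ have non-trivial stabiliser in $N$. Then $s$ is localised at the set $Z(G)$ of $G$-stable configurations that contain $\Ram(G)$.
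\end{prop}

\begin{proof}
Define $Z(N)$ in the same way for each subgroup $N$. If it is not empty, it is a component of $X^N$, isomorphic to the space of $k$ distinct unordered points of $(T\setminus\Ram(N))/N$ for some $k\geq0$. In particular it is aspherical with good fundamental group.

If $s$ is localised at some component, Lemma \ref{lem:loc} shows that the configurations in this component are isomorphic to $O_s$ as $G$-sets. By the hypothesis they contain $\Ram(G)$, so the component is $Z(G)$. It thus suffices to prove that $s$ is localised. We argue by induction on $|G|$, the trivial group being clear. Choose a normal subgroup $N$ of prime index. Then $s|_N$ is localised at $Z(N)$, and by Lemma \ref{lem:smith} it remains to see that $\hp_1(Z(N))\to\widehat B_n(T)$ is injective.

The kernel of $\pi_1(Z(N))\to\mathfrak S_n$ is the fundamental group of the space $Z'$ of tuples $(x_1,\dots,x_k)$ of points lying in distinct free $N$-orbits. So we only need injectivity on $\hp_1$ for the map
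\[
Z'\longrightarrow\Conf_n(T),\qquad(x_1,\dots,x_k)\longmapsto(\Ram(N),Nx_1,\dots,Nx_k),
\]
where $\Ram(N)$ and $N$ have been given fixed orders. This is a map of towers of fibrations, in which one forgets the $x_j$ one by one on the left and the $Nx_j$ on the right. On the $j$-th fibres it is the orbit map $T'\to\Conf_{|N|}(T')$, where $T'$ is the complement in $T$ of $\Ram(N)\cup Nx_1\cup\dots\cup Nx_{j-1}$. Projection to one coordinate is a left inverse of the orbit map, which is therefore injective on $\hp_1$. We conclude by the exactness of the completed homotopy sequences.
\end{proof}

\subsection{Equivariant Profinite Mapping Classes}

\subsubsection{}
Let $(C_1,P_1)$ and $(C_2,P_2)$ be $G$-curves of type $(g,m)$, and put $T_i=C_i\setminus P_i$. The isotopy classes of orientation-preserving homeomorphisms $T_1\to T_2$ form a torsor under the mapping class group $\Gamma(T_1)$. Let $\hMap(T_1,T_2)$ be the induced torsor under $\widehat\Gamma(T_1)$. We use the same notation for surfaces with distinguished finite subsets, which homeomorphisms and isotopies must respect. The group $G$ acts on $\hMap(T_1,T_2)$ by $f\mapsto\gamma f\gamma^{-1}$, and we call its fixed points \emph{equivariant}. Thus $\iota_{C_1}\sim\iota_{C_2}$ if and only if an equivariant element exists.

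For a hyperbolic surface $T$ and a set $x$ of $n$ points of $T$, the Birman sequence stays exact after completion, because profinite hyperbolic surface groups have trivial centre (see \cite{As}):
\begin{equation}\label{eq:birman}
1\longrightarrow\widehat B_n(T)\longrightarrow\widehat\Gamma(T,x)\longrightarrow\widehat\Gamma(T)\longrightarrow1 .
\end{equation}
The preimage of $G$ in the middle term is the group $\widehat E$ of \S\ref{sub:conf}.

\begin{lem}\label{lem:punct}
Let $G$ be solvable, and let $R_i$ be the subset $\Ram(G)$ of $T_i$. Every equivariant $f\in\hMap(T_1,T_2)$ lifts to an equivariant element of $\hMap((T_1,R_1),(T_2,R_2))$.
\end{lem}

\begin{proof}
The element $f$ gives a $G$-isomorphism between the groups $H^*(T_i,\widehat\ZZ)$. By the Lefschetz formula, each non-trivial cyclic subgroup of $G$ has as many fixed points on $T_1$ as on $T_2$. Non-cyclic subgroups have none. By inclusion and exclusion, $|\Ram(N)|$ is the same on both surfaces for every subgroup $N$. Put $n=|R_1|=|R_2|$ and choose any lift $\tilde f$ of $f$.

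Then $s=\tilde f s_{R_1}\tilde f^{-1}$ is a section of the group $\widehat E$ attached to $T_2$, and $O_s\simeq R_1$. By Proposition \ref{prop:conf} it is localised at the single configuration $R_2$. By Lemma \ref{lem:loc} there is $b\in\widehat B_n(T_2)$ with $bsb^{-1}=s_{R_2}$. The lift $b\tilde f$ is equivariant.
\end{proof}

For solvable $G$ we may therefore remove $R_i$ from $T_i$. The action becomes free, the punctures are the special points of $C_i$, and $f$ sends marked punctures to marked punctures.

\subsubsection{}
Suppose now that $G$ acts freely on $T_1$ and $T_2$. Let $\Sigma_i$ be the compact surface obtained by adding the circle of tangent directions at each puncture. Choose one point on each boundary circle of $\Sigma_i/G$, and let $V_i\subset\partial\Sigma_i$ be the preimage of these points. The circle at a puncture $x$ carries $e_x$ points of $V_i$, where $e_x$ is the order of $c_x$. The element $c_x$ is the only element of $G$ that moves each of them to the next one.

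\begin{lem}\label{lem:bdry}
Every equivariant $f\in\hMap(T_1,T_2)$ lifts to an equivariant element of $\hMap((\Sigma_1,V_1),(\Sigma_2,V_2))$. Moreover $c_{f(x)}=c_x$ for each puncture $x$.
\end{lem}

\begin{proof}
The bijection of punctures induced by $f$ is equivariant, so it preserves the numbers $e_x$. Hence $f$ has lifts. They form a torsor under the closed abelian group $A$ generated by the fractional twists $\tau_x$, where $\tau_x$ turns the circle at $x$ by one step.

The $\tau_x$ form a $\widehat\ZZ$-basis of $A$. Indeed, take $v\in V_1$ on the circle at $x$. A product $\prod_y\tau_y^{e_ya_y}$ with $a_y\in\widehat\ZZ$ acts on $\hp_1(\Sigma_1,v)$ as conjugation by the power $\pm a_x$ of the boundary loop. This loop generates a copy of $\widehat\ZZ$ in a free profinite group with trivial centre. So the product is trivial only if all $a_x$ vanish. Any relation between the $\tau_x$ has a multiple of this form, and the claim follows.

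The group $G$ permutes this basis. By Shapiro's lemma, $H^1(G,A)$ is a sum of groups $\Hom(\langle c_x\rangle,\widehat\ZZ)=0$. So $G$ fixes one of the lifts. This lift induces an equivariant bijection $V_1\to V_2$ that respects the cyclic orders on the circles, whence $c_{f(x)}=c_x$.
\end{proof}

\begin{prop}\label{prop:inv}
Let $G$ be any finite group. If $\iota_{C_1}\sim\iota_{C_2}$, then $\bc(C_1)=\bc(C_2)$ and $\omega(C_1)=\omega(C_2)$.
\end{prop}

\begin{proof}
Let $f$ be an equivariant element, and let $\gamma\in G$ have order $e>1$. Apply Lemmas \ref{lem:punct} and \ref{lem:bdry} to the group $\langle\gamma\rangle$. They show that $C_1$ and $C_2$ have the same number of marked fixed points of $\gamma$ with derivative $\zeta_e$, and likewise for unmarked ones. In terms of the $G$-action, these are the points $x$ with $e\mid e_x$ and $c_x^{e_x/e}=\gamma$. By descending induction on $e$, the numbers of marked and of unmarked points with $c_x=\gamma$ agree. These numbers and $m$ determine $\bc$. So the branch data agree, and the two curves have the same group $\Get$.

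Put $Y_i=C_i/G$. These curves have the same genus, which we may assume positive since otherwise $\Get=1$. By \eqref{eq:birman} with $n=1$, a lift of $f$ gives an isomorphism $\hp_1([T_1/G])\to\hp_1([T_2/G])$ over $G$. Its restriction to $\hp_1(T_1)$ is a limit of isomorphisms induced by orientation-preserving homeomorphisms. It therefore descends to an isomorphism
\[
\varphi\colon\hp_1([C_1/G])\longrightarrow\hp_1([C_2/G])
\]
whose restriction $\hp_1(C_1)\to\hp_1(C_2)$ preserves the fundamental classes in $H_2(-,\widehat\ZZ)\simeq\widehat\ZZ$.

The group $\hp_1(Y_i)$ is torsion-free, and it is the quotient of $\hp_1([C_i/G])$ by the closed normal subgroup generated by the point stabilisers. So it is also the quotient by the closed subgroup generated by all torsion elements. Hence $\varphi$ induces an isomorphism $\hp_1(Y_1)\to\hp_1(Y_2)$ over $\Get$, which sends $[Y_1]$ to $d\,[Y_2]$ for some $d\in\widehat\ZZ$. Since $[C_i]$ maps to $|G|\,[Y_i]$, we have $|G|\,d=|G|$. Thus $d=1$ and $\omega(C_1)=\omega(C_2)$.
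\end{proof}

\subsection{The Case of a Quotient of Genus Zero}

An equivariant element induces an automorphism of the profinite fundamental group of the quotient surface. To prove Theorem (C), we show that this automorphism is a profinite braid. We add new punctures in two different positions, compare the results, and then fill in the old punctures. Doubling a puncture and forgetting the original is a familiar device in the study of profinite braid groups, compare \cite{As}. Proposition \ref{prop:conf} is what makes it available on the quotient.

\begin{proof}[Proof of Theorem (C)]
By Lemmas \ref{lem:punct} and \ref{lem:bdry}, we have free actions on compact surfaces $\Sigma_i$ and an equivariant element $f\in\hMap((\Sigma_1,V_1),(\Sigma_2,V_2))$ that sends marked circles to marked circles.

\smallskip
\emph{Step 1: descent to the quotient.} The surface $S=\Sigma_1/G$ is planar. Let $\partial_0,\dots,\partial_r$ be its boundary circles and put $W=V_1/G$. The surface $\Sigma_2/G$ has the same Euler characteristic and the same number of boundary circles. We identify it with $S$, preserving orientations, so that the bijection $V_1\to V_2$ induced by $f$ covers the identity of $W$.

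The profinite fundamental groupoid of $(S,W)$ is the quotient by $G$ of that of $(\Sigma_i,V_i)$. So $f$ induces an automorphism $\alpha$ of this groupoid, which fixes the boundary loops. Let $w$ be the point of $W$ on $\partial_0$, and choose $v\in V_1$ above it. The monodromies $\mu_1,\mu_2\colon\hp_1(S,w)\to G$ of the two covers, taken at $v$ and at $f(v)$, satisfy
\begin{equation}\label{eq:mono}
\mu_1=\mu_2\circ\alpha .
\end{equation}

\smallskip
\emph{Step 2: new punctures.} Attach a collar to each $\partial_j$. This gives a surface $S^+\supset S$ with $G$-covers $\Sigma_i^+$, and we let $V_i^+$ be the copy of $V_i$ on the new boundary. The bijection $V_1\to V_2$ respects cyclic orders, so it extends to an isomorphism $\kappa$ between the two $G$-covers of the collars.

Let $A$ be a set of $r$ interior points of the collars, with preimage $A_i$ in $\Sigma_i^+$. Every mapping class close enough to $f$ induces the same bijection $V_1\to V_2$, and so can be glued to $\kappa$. Gluing commutes with $G$. It is compatible with a homomorphism of mapping class groups, so it extends to the completions. We obtain an equivariant element
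\[
f_A\in\hMap\big((\Sigma_1^+,V_1^+,A_1),(\Sigma_2^+,V_2^+,A_2)\big).
\]
Its image on forgetting $A_1$ and $A_2$ does not depend on $A$. As in Step 1, it induces an automorphism $\alpha_A$ of $\hp_1(S^+\setminus A)$, with base point on the outer boundary of the collar of $\partial_0$. In terms of van Kampen's theorem, $\alpha_A$ equals $\alpha$ on $S$ and the identity on the punctured collars.

\smallskip
\emph{Step 3: comparison of two positions.} Let $A$ have one point in the collar of each of $\partial_1,\dots,\partial_r$, and let $A'$ consist of $r$ points in the collar of $\partial_0$. Choose an isotopy of $S^+$, constant on the boundary, from the identity to a homeomorphism $\phi$ with $\phi(A)=A'$. Lifting the isotopy gives equivariant homeomorphisms $\phi_i$ of $\Sigma_i^+$. The element
\[
\beta=f_A^{-1}\,\phi_2^{-1}\,f_{A'}\,\phi_1
\]
commutes with $G$, and it becomes trivial on forgetting $A_1$. It therefore lies in the profinite braid group $\widehat B_{r|G|}(\Sigma_1^+)$, which embeds in the profinite mapping class group by \eqref{eq:birman}, and it centralises $s_{A_1}(G)$.

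The action is free, so Proposition \ref{prop:conf} applies to the section $s_{A_1}$, and $Z(G)$ is the space of $r$ distinct unordered interior points of $S^+$. By Lemma \ref{lem:loc}, $\beta$ is a limit of lifts of elements of $B_r(S^+)$. Passing to the quotient gives
\begin{equation}\label{eq:compare}
\phi^{-1}\,\alpha_{A'}\,\phi=\alpha_A\,\bar\beta ,
\end{equation}
where $\bar\beta$ is a limit of automorphisms of $\hp_1(S^+\setminus A)$ induced by elements of $B_r(S^+)$.

\smallskip
\emph{Step 4: filling the old punctures.} Cap the collars of $\partial_1,\dots,\partial_r$ with discs, so that $S^+$ becomes a disc $D$. Each map in \eqref{eq:compare} preserves the conjugacy classes of the capped circles, so the equation descends to $D$. The automorphism $\alpha_{A'}$ becomes the identity, because $\pi_1(D\setminus A')$ is generated by loops in the collar of $\partial_0$. The automorphism $\alpha_A$ becomes $\alpha$, through the homotopy equivalence $S\subset D\setminus A$. Finally $\bar\beta$ becomes a limit of automorphisms induced by braids of the disc.

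So $\alpha$ acts on $\hp_1(S,w)$ as a limit of braids. Choose a braid $b$ so close to $\alpha$ that $\mu_2\circ b=\mu_2\circ\alpha$ and that $b$, like $\alpha$, acts trivially on $H_1(S,\ZZ/2)$. Then $b$ is pure, and it is induced by a homeomorphism of $S$ that fixes the boundary. By \eqref{eq:mono}, this homeomorphism lifts to an equivariant homeomorphism $\Sigma_1\to\Sigma_2$. The lift respects the marked circles, so $C_1$ and $C_2$ have the same topological type.
\end{proof}

\section{Galois Action on Non-Cyclic Inertia}\label{sec:gal}

We now combine the two previous sections. For $\theta\in\Aut(G)$, let $C_\theta$ be the curve $C$ on which $\gamma$ acts as $\theta(\gamma)$. By \eqref{eq:equiv},
\begin{equation}\label{eq:dict}
\sigma\text{ acts on }G\text{ through }\theta\quad\Longleftrightarrow\quad\iota_{C^\sigma}\sim\iota_{C_\theta}.
\end{equation}

\subsection{Abelian Inertia and Cyclotomy}

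\begin{proof}[Proof of Theorem (B)]
The invariants of $C_\theta$ are $\theta^{-1}(\bc)$ and $\theta_*^{-1}\omega$. By Lemma \ref{lem:galinv}, the two conditions of the theorem say exactly that $C^\sigma$ and $C_\theta$ have the same invariants. In view of \eqref{eq:dict}, they are necessary by Proposition \ref{prop:inv}, and they are sufficient for abelian $G$ by Theorem \ref{theo:Ed}.
\end{proof}

\begin{proof}[Proof of Theorem (A)]
(i) If \eqref{eq:chi} holds for complex conjugation, then $\gamma\mapsto\gamma^{-1}$ is an automorphism, so $G$ is abelian. Suppose now that $G$ is abelian, and let $\theta$ be the power map of exponent $\chi(\sigma)$. The first condition of Theorem (B) holds trivially. On $H_2(\Get,\ZZ)=\Lambda^2\Get$ the map $\theta$ acts by $\chi(\sigma)^2$. So \eqref{eq:chi} can be solved for $\sigma$ if and only if
\[
(\chi(\sigma)-1)\,\omega=0 .
\]
The element $\chi(\sigma)-1$ always lies in $2\widehat\ZZ$, and it equals $-2$ for complex conjugation. The condition thus holds for all $\sigma$ if and only if $2\omega=0$.

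(ii) The curve of Proposition \ref{prop:model} defines a $\QQ$-tangential base point $\vec s\colon\Spec K\to\Mg$. Its $\mathcal G_K$-action extends $\vec s$ to a morphism $B\mathcal G_K\to\Mg$. On fundamental groups we get a homomorphism
\[
\mathcal G(\overline K)\rtimes\mathrm{Gal}(\overline K/K)\longrightarrow\pi_1(\Mg,\vec s).
\]
Its restriction to $G=\mathcal G(\overline K)$ is conjugate to $\iota_C$, since the topological types agree. It therefore equals $\iota_C$ for a suitable path from $C$ to $\vec s$. By definition, $\rho_{\vec s}(\sigma)$ is conjugation by the image of $\sigma\in\Gq\subset\mathrm{Gal}(\overline K/K)$. In the semidirect product, this conjugation acts on $G$ through $\chi(\sigma)$.
\end{proof}

In the situation of (ii), let $\vec s\,'$ be any other base point and let $p$ be a path from $\vec s$ to $\vec s\,'$. Then \eqref{eq:chi} holds at $\vec s\,'$ with the continuous cocycle $\delta_\sigma=\sigma(p)\,p^{-1}$.

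\begin{exa}
Let $n\geq3$.
\begin{enumerate}
\item Let $G=(\ZZ/n)^2$ act by translations on an elliptic curve marked at its $n$-torsion points. Here $\omega$ has order $n$. Each element of $G$ satisfies \eqref{eq:chi} separately, but a common $\delta_\sigma$ exists only when $\sigma$ fixes $\mu_n$.
\item Even the conjugacy class of an abelian stack inertia group can move. Let $G=(\ZZ/n^2)^2$, with basis $e_1,e_2$. Take the cover of a torus with monodromies $e_1,e_2$ along a symplectic basis, with $n$ branch points of monodromy $ne_1$ and $2n$ branch points of monodromy $ne_2$. Then $\Get=G/nG$ and $\omega$ has order $n$. The condition on $\bc$ forces $\theta(ne_i)=\chi(\sigma)ne_i$, so $\theta$ acts on $\Get$ by $\chi(\sigma)$. By Theorem (B), the stabiliser of the conjugacy class of $G$ is $\mathrm{Gal}(\Qb/\QQ(\mu_n))$.
\end{enumerate}
\end{exa}

\subsection{Solvable Inertia and the Thrice-Punctured Line}

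\subsubsection{}
The proof of Theorem (D) uses three known results. The first two concern the group $F$, which is free pro-$\mathcal C$ of rank two.
\begin{enumerate}[label=(\alph*)]
\item The closed subgroup generated by an element of a basis of $F$ is its own normaliser \cite[Theorem 9.1.12]{RZ}.
\item An automorphism of $F$ that preserves every open normal subgroup is inner \cite{JR}. The idea of applying such a statement to regular covers of $\PP^1$ comes from \cite{GJ}.
\item For $2h-2+r>0$, the stack $\overline{\mathcal H}$ of admissible $G$-covers of stable curves of genus $h$ with $r$ ordered points is smooth and proper over $\QQ$, and flat over $\overline\M_{h,r}$ \cite[\S\S3--4]{ACV}.
\end{enumerate}

\begin{proof}[Proof of Theorem (D)]
The implication (i)$\Rightarrow$(ii) is clear.

\smallskip
(ii)$\Rightarrow$(iii). Fix an automorphism of $F$ that represents $\sigma$, and denote it by the same letter. For an open normal subgroup $U$ of $F$, let $C$ be the corresponding cover of $\PP^1$ with group $G=F/U$, marked at all the points above $0,1,\infty$. By (ii), $\sigma$ acts on $G$ through some $\theta$. By \eqref{eq:dict} and Theorem (C), the curves $C^\sigma$ and $C_\theta$ have the same topological type. An equivariant homeomorphism between them descends to $\PP^1\setminus\{0,1,\infty\}$, whose mapping class group is $\mathfrak S_3$. Hence
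\begin{equation}\label{eq:S3}
\sigma(U)=\tau(U)\qquad\text{for some }\tau\in\mathfrak S_3 .
\end{equation}
A closed normal subgroup is the intersection of a decreasing sequence of open normal subgroups, and one $\tau$ works for infinitely many of these. So \eqref{eq:S3} holds for all closed normal subgroups.

Choose a prime $\ell$ with $\ZZ/\ell\in\mathcal C$. On the quotient $\ZZ_\ell^2$ of $F$, the automorphism $\sigma$ acts by a scalar, while no $\tau\neq1$ does. The elements $\tau\neq1$ thus have finitely many eigenlines in $\QQ_\ell^2$, and the elements $k\in F$ whose image avoids these lines are dense in $F$. For such a $k$, apply \eqref{eq:S3} to the closed normal subgroup generated by $k$. Its image in $\ZZ_\ell^2$ forces $\tau=1$, so this subgroup contains $\sigma(k)$. By density, $\sigma$ preserves every open normal subgroup of $F$. It is then inner by (b).

\smallskip
(iii)$\Rightarrow$(i). Let $\Omega$ be the extension of $\Qb(x)$ with group $F$. By (iii), $\sigma$ has a lift $\tilde\sigma\in\mathrm{Gal}(\Omega/\QQ(x))$ that commutes with $F$. By (a), distinct places of $\Omega$ above one of $0,1,\infty$ have distinct inertia groups in $F$. So $\tilde\sigma$ fixes all these places. For $G\in\mathcal C$, every connected $G$-cover of $\PP^1_{\Qb}$ that is \'etale outside $\{0,1,\infty\}$ therefore has a $\sigma$-semilinear automorphism that commutes with $G$ and fixes each point above $0,1,\infty$. The same holds for disconnected $G$-covers, which are induced from connected ones.

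Now let $C$ be a $G$-curve with $G\in\mathcal C$. Let $h$ be the genus of $C/G$, and order the $r$ orbits of special points. Then $C$ is a point of $\overline{\mathcal H}$. By (c), its connected component in $\overline{\mathcal H}\otimes\Qb$ is irreducible and maps onto $\overline\M_{h,r}\otimes\Qb$. This component thus contains a cover $C_0$ of a maximally degenerate curve, that is, of a curve glued from copies of $(\PP^1;0,1,\infty)$.

The semilinear automorphisms found above fix all the points that are glued, so they combine to give an isomorphism $C_0^\sigma\simeq C_0$ of admissible $G$-covers. Hence $\sigma$ preserves the component. Its open locus of smooth covers is connected and contains both $C$ and $C^\sigma$. These two curves thus have the same topological type, and (i) follows from \eqref{eq:dict}.
\end{proof}

\subsubsection{}\label{sub:open}
One would like to know that $\iota_{C_1}\sim\iota_{C_2}$ implies equality of topological types for every finite group and every quotient genus. By \eqref{eq:equiv}, this would identify the Galois action on stack inertia, up to conjugacy, with the action on the components of the Hurwitz stacks. We have proved it for abelian groups (Proposition \ref{prop:inv} and Theorem \ref{theo:Ed}) and for solvable groups with quotient of genus $0$, and we do not prove it in general. Solvability enters only through Proposition \ref{prop:conf}. If that proposition held for all finite groups, so would Theorems (C) and (D), and by Belyi's theorem $\Gq$ would act faithfully on the conjugacy classes of stack inertia groups. We also leave open when $\delta_\sigma$ can be removed for an abelian group whose class $\omega$ has order exactly $2$.

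\begin{thebibliography}{CM15}

\bibitem[ACV]{ACV} D.~Abramovich, A.~Corti and A.~Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem[AI]{AI} G.~Anderson and Y.~Ihara, \emph{Pro-$l$ branched coverings of $\PP^1$ and higher circular $l$-units}, Ann. of Math. \textbf{128} (1988), 271--293.

\bibitem[As]{As} M.~Asada, \emph{The faithfulness of the monodromy representations associated with certain families of algebraic curves}, J. Pure Appl. Algebra \textbf{159} (2001), 123--147.

\bibitem[BCG]{BCG} I.~Bauer, F.~Catanese and F.~Grunewald, \emph{Faithful actions of the absolute Galois group on connected components of moduli spaces}, Invent. Math. \textbf{199} (2015), 859--888.

\bibitem[BR]{BR} J.~Bertin and M.~Romagny, \emph{Champs de Hurwitz}, M\'em. Soc. Math. Fr. \textbf{125--126} (2011).

\bibitem[Bo]{Bo} M.~Boggi, \emph{A congruence subgroup property for symmetric mapping class groups}, arXiv:2408.12486.

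\bibitem[BZ]{BZ} M.~Boggi and P.~Zalesskii, \emph{Finite subgroups of the profinite completion of good groups}, arXiv:2406.08639.

\bibitem[Br]{Br} F.~Brown, \emph{Mixed Tate motives over $\ZZ$}, Ann. of Math. \textbf{175} (2012), 949--976.

\bibitem[BrK]{KB} K.~S.~Brown, \emph{Cohomology of groups}, Graduate Texts in Math. 87, Springer, 1982.

\bibitem[CLP]{CLP} F.~Catanese, M.~L\"onne and F.~Perroni, \emph{Genus stabilization for the components of moduli spaces of curves with symmetries}, arXiv:1301.4409.

\bibitem[CM15]{CM15} B.~Collas and S.~Maugeais, \emph{Composantes irr\'eductibles de lieux sp\'eciaux d'espaces de modules de courbes, action galoisienne en genre quelconque}, Ann. Inst. Fourier \textbf{65} (2015), 245--276.

\bibitem[CM]{CM} B.~Collas and S.~Maugeais, \emph{On Galois action on stack inertia of moduli spaces of curves}, arXiv:1412.4644.

\bibitem[CP]{CP} B.~Collas and S.~Philip, \emph{On Oda's problem and special loci}, arXiv:2311.15515.

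\bibitem[Ed]{Ed} A.~L.~Edmonds, \emph{Surface symmetry I}, Michigan Math. J. \textbf{29} (1982), 171--183.

\bibitem[GJ]{GJ} G.~Gonz\'alez-Diez and A.~Jaikin-Zapirain, \emph{The absolute Galois group acts faithfully on regular dessins and on Beauville surfaces}, Proc. Lond. Math. Soc. \textbf{111} (2015), 775--796.

\bibitem[GM]{GM} A.~Grothendieck and J.~P.~Murre, \emph{The tame fundamental group of a formal neighbourhood of a divisor with normal crossings on a scheme}, Lecture Notes in Math. 208, Springer, 1971.

\bibitem[IN]{IN} Y.~Ihara and H.~Nakamura, \emph{On deformation of maximally degenerate stable marked curves and Oda's problem}, J. Reine Angew. Math. \textbf{487} (1997), 125--151.

\bibitem[JR]{JR} M.~Jarden and J.~Ritter, \emph{Normal automorphisms of absolute Galois groups of $\mathfrak p$-adic fields}, Duke Math. J. \textbf{47} (1980), 47--56.

\bibitem[MZ]{MZ} A.~Minasyan and P.~Zalesskii, \emph{Virtually compact special hyperbolic groups are conjugacy separable}, Comment. Math. Helv. \textbf{91} (2016), 609--627.

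\bibitem[Na]{Na} H.~Nakamura, \emph{Tangential base points and Eisenstein power series}, in Aspects of Galois theory, London Math. Soc. Lecture Note Ser. 256, 1999, 202--217.

\bibitem[No]{No} B.~Noohi, \emph{Fundamental groups of algebraic stacks}, J. Inst. Math. Jussieu \textbf{3} (2004), 69--103.

\bibitem[Po]{Po} F.~Pop, \emph{Embedding problems over large fields}, Ann. of Math. \textbf{144} (1996), 1--34.

\bibitem[RZ]{RZ} L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Sh]{Sh} R.~Sharifi, \emph{Relationships between conjectures on the structure of pro-$p$ Galois groups unramified outside $p$}, Proc. Sympos. Pure Math. \textbf{70} (2002), 275--284.

\end{thebibliography}

\end{document}
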